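# Zero-sum games with stably ergodic Hamiltonian flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fictitious play in a $3\times3$ zero-sum game with a completely mixed equilibrium induces a piecewise linear Hamiltonian flow on a three-sphere. We exhibit an open set of games for which this flow is ergodic and mixing on the whole sphere. The first return map to a disc made of four triangles is Bernoulli, has non-zero Lyapunov exponents, and has a dense set of periodic points. On this open set, this answers van Strien's questions about dense orbits and physical measures, and establishes the fully ergodic behaviour that Ostrovski and van Strien conjectured to occur. As an application, for almost every initial condition the joint distribution of play converges to the product of the equilibrium strategies.

## 1. Introduction

Let $A=(a_{ij})$ be a $3\times3$ matrix, with rows and columns numbered $0,1,2$. Suppose that the zero-sum game $A$ has a unique, completely mixed Nash equilibrium $(\bar p,\bar q)$. Let $\Sigma$ be the simplex of probability vectors. For $p,q$ in the plane spanned by $\Sigma$, put

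$$H(p,q)=\max_i\,(Aq)_i-\min_j\,(p'A)_j .$$

Let $\mathcal{BR}_p(q)$ be the face of $\Sigma$ spanned by the maximising rows, and $\mathcal{BR}_q(p)$ the face spanned by the minimising columns. Van Strien [vS] showed that

$$\dot p\in\mathcal{BR}_p(q)-\bar p,\qquad \dot q\in\mathcal{BR}_q(p)-\bar q \tag{1}$$

is the Hamiltonian system of $H$ for the symplectic form $\omega=\sum a_{ij}\,dp_i\wedge dq_j$, and that it describes fictitious play after a rescaling. For generic $A$ it defines a continuous flow $\phi_t$ on the three-sphere $\mathcal E=H^{-1}(1)$, which bounds a convex polytope. The flow preserves the *Liouville measure* $m$. This assigns to a subset of $\mathcal E$ the normalised volume of the cone over it from $(\bar p,\bar q)$.

What do typical orbits do? In [vS] it is conjectured, for a family of examples, that the return map to a global section is ergodic and has dense periodic points outside an exceptional set. That set is either empty or bounded by two ellipses. The paper ends by asking whether orbits are dense in open sets and what the physical measures are. Simulations in [OS] suggest that some games are fully ergodic. To our knowledge, neither ergodicity nor positive metric entropy has been proved for any game in this class.

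Consider

$$\begin{pmatrix} a&17001&0\\ -999&19001&1\\ 18000&18001&20000\end{pmatrix}. \tag{2}$$

Let $\mathcal U=\mathcal U(a_*,\varepsilon)$ be the open set of matrices with $a=a_{00}>a_*$ whose other eight entries are within $\varepsilon$ of those in (2).

**Main Theorem.** *There exist $a_*$ and $\varepsilon>0$ such that the following hold for every $A\in\mathcal U$.*

1. *The game has a unique, completely mixed equilibrium. The flow on $\mathcal E$ has a periodic orbit $\Gamma$ which bounds a global section $S$ made of four triangles. The return map $R\colon S\to S$ is an area-preserving homeomorphism and is the identity on $\Gamma$. It is piecewise affine, with pieces accumulating at one point only.*
2. *$R$ is Bernoulli with respect to area and has non-zero Lyapunov exponents almost everywhere.*
3. *The flow is ergodic and mixing with respect to $m$. In particular, almost every orbit is dense in $\mathcal E$, and $m$ is the only physical measure.*
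4. *Periodic orbits of saddle type are dense in $\mathcal E$.*

So the conclusion of the conjecture in [vS] holds on an open set of games, with empty exceptional set. The games in $\mathcal U$ are not the examples of [vS], where $\Gamma$ is a hexagon. The conjecture for those particular examples is not settled here.

### 1.1 Relationship to game theory

Continuous-time fictitious play is the inclusion

$$\dot p\in\tfrac1t(\mathcal{BR}_p(q)-p),\qquad \dot q\in\tfrac1t(\mathcal{BR}_q(p)-q),\qquad t\ge1 .$$

In a zero-sum game the empirical strategy of each player converges to equilibrium [Br, Ro]. This does not tell us how often each *pair* of actions is played. Indeed, [vS] gives an open set of games, and of initial conditions, for which play cycles through only six of the nine pairs.

**Second Main Theorem.** *Let $A\in\mathcal U$. For Lebesgue almost every initial condition in $\Sigma\times\Sigma$, the fraction of the interval $[1,t]$ during which the pair $(i,j)$ is played tends to $\bar p_i\bar q_j$ as $t\to\infty$.*

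### 1.2 Relationship with other papers

Horseshoes and elliptic islands for (1) were found in [vSS, vS]. Those papers also identified the unbounded twisting near orbits along which both players are indifferent, and we use this mechanism. Ostrovski [Os] studied a model for the return map, constructed invariant circles, and conjectured that there are ergodic components of positive area.

The flow (1) is a Reeb flow on a polytope; see [CH] for such flows in general. Polytopes with positive topological entropy, defined through smoothings, are constructed in [AM]. These results do not describe Lebesgue typical orbits.

Our method descends from the use of invariant cones for linked twist maps and the piecewise linear standard map [BE, Pr, Wo]. The counting argument in Lemma 5.1 is adapted from Liverani and Wojtkowski [LW]. In place of their local ergodic theorem, we use the continuity of $R$ and an argument with sets of finite perimeter. The passage to the Bernoulli property follows Ledrappier [Le]. The proof that the flow is mixing is the usual argument for contact flows, as in [KB].

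### 1.3 The organization of this paper

In Section 2 we write $R$ as a long twist followed by a bounded kick. Most branches of the kick send the twisting direction to a transverse direction, which produces hyperbolicity. Four branches almost preserve it, and these are the main difficulty. In Section 3 we compute their action exactly. In Section 4 we obtain hyperbolicity from the fact that their multipliers are far apart. Section 5 studies stable and unstable segments, and Sections 6 and 7 prove the two theorems.

### 1.4 Notation and terminology

Up to and including Lemma 4.1, constants, including those in $O(\cdot)$ and $\asymp$, are uniform over $\mathcal U$. We write $o(1)$ for a quantity that tends to zero as $a_*\to\infty$ and $\varepsilon\to0$. After Lemma 4.1 the matrix is fixed, and constants may depend on it. We put $\xi^\pm=\max(\pm\xi,0)$.

## 2. A global section

### 2.1 Cells and faces

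Put $X_k=\max_i(Aq)_i-(Aq)_k$ and $Y_l=(p'A)_l-\min_j(p'A)_j$. Then

$$H=\sum_k\bar p_kX_k+\sum_l\bar q_lY_l .$$

The sphere $\mathcal E$ is the union of nine tetrahedra $C_{ij}=\{X_i=Y_j=0\}$, which we call *cells*. Their barycentric coordinates are the remaining quantities $\bar p_kX_k$ and $\bar q_lY_l$. In $C_{ij}$ the pair $(i,j)$ is played, and

$$\dot X_k=a_{ij}-a_{kj},\qquad \dot Y_l=a_{il}-a_{ij}. \tag{3}$$

For $A\in\mathcal U$ no two entries of a row or column agree, so the flow crosses every triangular *face* transversally. The transition from one face to the next is affine and preserves $\omega$. *Area* on a face means $|\omega|$, which is a multiple of the flux of $m$.

By (3), reversing time and exchanging $X$ with $Y$ gives the flow of the transposed matrix.

### 2.2 The matrices

For $Q=(i,j)$ with $i,j\in\{1,2\}$ define

$$b_Q=a_{ij}-a_{0j},\qquad c_Q=a_{ij}-a_{i0},\qquad V_Q=(a_{1j}-a_{2j},\ a_{i2}-a_{i1}).$$

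Also define

$$\Delta=a_{11}+a_{22}-a_{12}-a_{21},\qquad \gamma=a_{10}-a_{20},\qquad \gamma'=a_{02}-a_{01}.$$

For the matrix (2) we have $\Delta=20999$, $\gamma=-18999$, $\gamma'=-17001$, and

| $Q$ | $b_Q$ | $c_Q$ | $V_Q$ | $c_Q/b_Q$ |
|---|---|---|---|---|
| $(1,1)$ | $2000$ | $20000$ | $(1000,-19000)$ | $10$ |
| $(1,2)$ | $1$ | $1000$ | $(-19999,-19000)$ | $10^3$ |
| $(2,2)$ | $20000$ | $2000$ | $(-19999,1999)$ | $10^{-1}$ |
| $(2,1)$ | $1000$ | $1$ | $(1000,1999)$ | $10^{-3}$ |

The lower right $2\times2$ block has the equilibrium

$$p^*=\frac{(a_{22}-a_{21},\ a_{11}-a_{12})}{\Delta},\qquad q^*=\frac{(a_{22}-a_{12},\ a_{11}-a_{21})}{\Delta}.$$

Let $v_b=\det(b_{ij})/\Delta$ and $v_c=\det(c_{ij})/\Delta$. For (2) these numbers are equal and positive.

The equations for $\bar p$ are $\sum\bar p_i=1$ and $\bar p_0(a-a_{0j})=\bar p_1c_{1j}+\bar p_2c_{2j}$ for $j=1,2$. In the unknowns $(a\bar p_0,\bar p_1,\bar p_2)$ this system has a non-singular limit as $a\to\infty$. The same is true for $\bar q$. So there is a unique, completely mixed equilibrium, and

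$$(a\bar p_0,\bar p_1,\bar p_2)=(v_c,p_1^*,p_2^*)+O(1/a),\qquad (a\bar q_0,\bar q_1,\bar q_2)=(v_b,q_1^*,q_2^*)+O(1/a). \tag{4}$$

Put

$$\alpha_Q=\bar p_0b_Q,\qquad \beta_Q=\bar q_0c_Q,\qquad \lambda_Q=\beta_Q/\alpha_Q .$$

Then $\alpha_Q\asymp\beta_Q\asymp1/a$. Up to $o(1)$, the four *multipliers* $\lambda_Q$ are $10^{\pm1}$ and $10^{\pm3}$.

By [vS], solutions of (1) on $\mathcal E$ are unique and form a continuous flow under two conditions. All minors of $A$ of order at least two must be non-zero. All minors of the matrices obtained by subtracting one row, or one column, from the others must also be non-zero. Both conditions hold in $\mathcal U$, by inspection of (2) and because the equilibrium is unique and completely mixed.

### 2.3 The return map

Put

$$z=(\xi,\eta)=(X_2-X_1,\ Y_2-Y_1),\qquad x=\bar p_0X_0,\qquad y=\bar q_0Y_0 .$$

We identify $Q=(i,j)$ with a closed quadrant of the $z$-plane: $i=1$ corresponds to $\xi\ge0$, and $j=1$ to $\eta\ge0$. The *block* is the union of the four cells $C_Q$. On it we have $x+y+N(z)=1$, where

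$$N(z)=\bar p_2\xi^++\bar p_1\xi^-+\bar q_2\eta^++\bar q_1\eta^- .$$

In $C_Q$,

$$\dot z=V_Q,\qquad \dot x=\alpha_Q,\qquad \dot y=-\beta_Q .$$

Define also

$$r(z)=p_2^*\xi^++p_1^*\xi^-+q_2^*\eta^++q_1^*\eta^- .$$

When working in one quadrant we regard $N$ and $r$ as linear forms. Then

$$r=N+O(1/a),\qquad z\wedge V_Q=-\Delta\, r(z),\qquad r(V_Q)=0,\qquad N(V_Q)=\beta_Q-\alpha_Q. \tag{5}$$

So in the block $z$ circulates along a level curve of $r$. The time it needs to cross a quadrant is proportional to $r$.

Let $S=\{x=0\}$ and $S'=\{y=0\}$ be the entrance and the exit of the block. Each consists of four triangles, and $z$ identifies each with the quadrilateral $D=\{N\le1\}$. Call their common boundary $\Gamma$. On the side of $\Gamma$ in the quadrant $(i,j)$, the equilibrium of the subgame $\{0,i\}\times\{0,j\}$ gives a solution with $\dot z=V_Q+O(1/a)$. Hence $\Gamma$ is a periodic orbit.

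By (3), the quantity $\min(Y_1,Y_2)-Y_0$ strictly decreases while row $0$ is played, and strictly increases otherwise. Likewise $\min(X_1,X_2)-X_0$ strictly increases while column $0$ is played, and strictly decreases otherwise. So every orbit off $\Gamma$ passes cyclically through the block and the following three phases.

- **Phase I:** cells $C_{i0}$ with $i\ne0$. Here $\dot z=(\gamma,\ a_{i2}-a_{i1})$, and the phase ends when $X_0=0$. The row switches at most once, from $1$ to $2$.
- **Phase II:** the cell $C_{00}$. Here $\dot z=(\gamma,\gamma')$, and the phase ends when $\min(Y_1,Y_2)=0$.
- **Phase III:** cells $C_{0j}$ with $j\ne0$. Here $\dot z=(a_{1j}-a_{2j},\ \gamma')$, and the phase ends when $\min(X_1,X_2)=0$. The column switches at most once, from $1$ to $2$.

The passage through the block is the *twist* $T\colon S\to S'$. The three phases together form the *kick* $K\colon S'\to S$. Then $R=K\circ T$.

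All exits are transversal, so $T$ and $K$ are homeomorphisms. The durations tend to zero at $\Gamma$, so $R$ extends by the identity there. The kick has finitely many affine *branches*, one for each sequence of cells. The twist fixes $z=0$, preserves $r$, and crosses at most $Ca/r$ faces. This proves part 1 of the Main Theorem.

## 3. The derivative of the twist and of the kick

For $Q=(i,j)$, call the branch

$$C_{ij}\to C_{i0}\to C_{00}\to C_{0j}\to C_{ij}$$

*flat*. Call all other branches of $K$ *steep*.

**Lemma 3.1.** *The linear parts of all branches of $K$ and $K^{-1}$ are uniformly bounded. Moreover:*

1. *The flat branch in $Q$ has the form $K(z)=z+(1-N(z))\,d_Q$, where $|d_Q|\le C$ and $N(d_Q)=1-\lambda_Q$. In other words, the final value of $y$ is $\lambda_Q$ times the initial value of $x$.*
2. *For a steep branch from the quadrant $Q$ to the quadrant $Q'$, the angle between the lines spanned by $DK\,V_Q$ and $V_{Q'}$ is bounded below.*
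3. *$K(0)\ne0$.*

*Proof.* On each branch the durations $\tau_1,\tau_2,\tau_3$ of the phases are affine functions of $z$. By (3) and (4) their coefficients are bounded and converge as $a\to\infty$, and

$$\tau_1=\frac{1-r(z)}{v_c}+O(1/a),\qquad \tau_2=O(1/a),\qquad \tau_3=\frac{1-r(Kz)}{v_b}+O(1/a). \tag{6}$$

Here the error terms are affine functions with coefficients $O(1/a)$. This bounds $DK$. Reversing time bounds $DK^{-1}$.

On a flat branch,

$$\tau_1=\frac{X_0}{a-a_{i0}},\qquad \tau_2=\frac{c_Q\,\tau_1}{a-a_{0j}},\qquad \tau_3=\frac{(a-a_{i0})\,\tau_2}{b_Q}.$$

All three are multiples of $x=1-N(z)$. The final value of $Y_0$ is $(a-a_{0j})\tau_3=X_0c_Q/b_Q$. This gives 1.

For 2, it suffices to consider the limit $L$ of $DK$ as $a\to\infty$ and $\varepsilon\to0$, since there are finitely many branches. Suppose that $LV_Q$ is parallel to $V_{Q'}$. By (5) and (6), varying $z$ in the direction $V_Q$ then changes none of the limiting durations. For fixed durations, Phases I and III have the derivatives

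$$L_1(\xi,\eta)=(\xi,\ \eta+k\xi),\qquad L_3(\xi,\eta)=(\xi+k'\eta,\ \eta).$$

Here $k=\Delta/\gamma$ if the row switches in Phase I, and $k=0$ otherwise. Similarly $k'=-\Delta/\gamma'$ if the column switches in Phase III, and $k'=0$ otherwise. Writing $V_Q=(V_1,V_2)$ and $V_{Q'}=(V_1',V_2')$, we obtain

$$0=L_1V_Q\wedge L_3^{-1}V_{Q'}=V_1V_2'-(V_2+kV_1)(V_1'-k'V_2').$$

The integers $\gamma$ and $\gamma'$ are divisible by $3$. The integer $\Delta$ and the components of the vectors $V_Q$ are not. So the last product has negative $3$-adic valuation unless $k=k'=0$. If $k=k'=0$, then $Q'\ne Q$ because the branch is not flat, and the table shows that $V_Q$ and $V_{Q'}$ are not parallel. In both cases we have a contradiction.

For 3, note that the orbit starting at $z=0$ uses row $2$ throughout Phase I. If $K(0)=0$, then (6) shows that its final $\eta$-coordinate is $(1999-17001)/v_b+o(1)$, which is not zero. ∎

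It is convenient to work with covectors. A branch with linear part $L$ transports a covector $\varphi$ to $\varphi\circ L^{-1}$. For a covector at a point $z\ne0$ in the quadrant $Q$, define coordinates $(U,W)$ by

$$\begin{aligned} \varphi(z)&=W, & \varphi(V_Q)&=\alpha_Q(U-W) &&\text{on } S,\\ \varphi(z)&=U, & \varphi(V_Q)&=\beta_Q(U-W) &&\text{on } S'. \end{aligned} \tag{7}$$

We call $\zeta=W/U$ the *label* of $\varphi$, and put $h=|U|/r(z)$. By (5), the vectors $z/r(z)$ and $V_Q$ form a uniformly non-degenerate basis. Hence

$$|\varphi|\asymp h\quad\text{on } S', \text{ provided that } |\zeta|\le1100. \tag{8}$$

**Lemma 3.2 (Twist).** *The twist preserves $U$ and $W$. At each face crossed during the twist, the transported covector has norm at most $C(|U|+|W|)/r$.*

*Proof.* Let $\ell$ be the affine function on the entrance face that vanishes at the given point and has differential $\varphi$. Extend $\ell$ to the successive cells as an affine function that is constant along flow lines. Its differential on each face is then the transported covector.

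On $C_Q$ write $\ell=\ell_Q(z)-Ux-Wy$, with $\ell_Q$ linear. The numbers $-U$ and $-W$ are the values of $\ell$ at the vertices $\{x=1\}$ and $\{y=1\}$. These vertices lie on every face between two cells of the block. So $U$ and $W$ are the same in all cells visited.

Along the orbit we have $\ell_Q(z)=Ux+Wy$. Invariance under the flow gives $\ell_Q(V_Q)=\alpha_QU-\beta_QW$. These two equations give the norm bound. Finally, $d\ell=\ell_Q+WN$ on $S$ and $d\ell=\ell_Q+UN$ on $S'$. With (5), this shows that $U$ and $W$ are the coordinates defined in (7). ∎

In the next two lemmas a superscript $+$ denotes the value after the kick.

**Lemma 3.3 (Steep kick).** *If $|\zeta|\le1100$ before a steep kick, then $\zeta^+=O(1/a)$ and $h^+\ge c\,a\,h$ for some $c>0$.*

*Proof.* By (7) and (8), $|\varphi(V_Q)|\le C|\varphi|/a$. By Lemma 3.1, the vector $DK^{-1}V_{Q'}$ is uniformly transverse to $V_Q$. Therefore $|\varphi^+(V_{Q'})|\ge c|\varphi|$. Now (7) gives $|U^+-W^+|\ge ca|\varphi|$ and $|W^+|\le C|\varphi|$. Both claims follow. ∎

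**Lemma 3.4 (Flat kick).** *For a flat kick with multiplier $\lambda$, put $\chi=\lambda\zeta$, $\hat\chi=\lambda\zeta^+$ and $g=(U^+/r^+)/(U/r)$, so that $h^+=|g|\,h$. Then*

$$g=1+\varrho\,(1-\chi),\qquad 1-\hat\chi=\frac1\kappa\Big(1-\frac1g\Big),\qquad \varrho=\kappa\,\frac r{r^+}, \tag{9}$$

*where $\kappa=1+O(1/a)$ does not depend on the covector.*

*Proof.* Drop the index $Q$, and let $x=1-N(z)$. By Lemma 3.1 we have $DK=I-d\otimes N$ and $N(d)=1-\lambda$. So $\varphi^+=\varphi+\lambda^{-1}\varphi(d)N$. Substituting this in (7), and using $N(Kz)=1-\lambda x$ and (5), gives

$$W^+=U+\varphi(d)/\lambda,\qquad U^+=U+\lambda(U-W)+\varphi(d).$$

In particular,

$$U^+-\lambda W^+=U-\lambda W .$$

We claim that

$$U^+=\frac{r^+}{r}\,U+\kappa\,(U-\lambda W),\qquad\text{where}\quad \kappa=\frac{r(d)\,N(z)}{N(d)\,r(z)} .$$

Note that $r^+=r+x\,r(d)$. The claim is linear in $\varphi$, so it suffices to check it on the independent forms $r$ and $N$.

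- For $\varphi=r$ we have $U=W=r(z)$, and both sides equal $r(z)+r(d)$.
- For $\varphi=N$ we have $U=N(z)$ and $U-\lambda W=(\lambda-1)x$, and both sides equal $N(z)$.

The two identities give (9). Finally, $\kappa=1+O(1/a)$ by (5), because $d$ is bounded and $N(d)$ is bounded away from zero. ∎

Reversing time exchanges $S$ with $S'$, $U$ with $W$, and $\lambda_Q$ with $1/\lambda_Q$. The set of limiting multipliers is unchanged, and so are the statements of Lemma 3.1. Everything that we deduce from them therefore also holds in reversed time.

## 4. Hyperbolicity

Partition $S$ according to the sequence of faces crossed up to and including the next return. Apart from their boundaries, this gives a countable partition $\mathcal P$ into open convex polygons, on each of which $R$ is affine.

Let $S^\circ$ be the interior of $S$ with the $R$-orbit of $0$ removed. An *itinerary* of $z\in S^\circ$ is a sequence $(P_n)_{n\in\mathbb Z}$ in $\mathcal P$ such that, for every $k$, the point $z$ lies in the closure of $\bigcap_{|n|\le k}R^{-n}P_n$. Every $z\in S^\circ$ has an itinerary, because $\mathcal P$ is locally finite away from $0$. We call $z$ *regular* if its orbit meets no edge of a cell. Almost every point is regular, and a regular point has just one itinerary.

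Derivatives are always taken along a chosen itinerary. Put $z_n=R^nz$ and $r_n=r(z_n)$. *Passage $n$* goes from $z_n$ to $Tz_n$, and *kick $n$* goes from $Tz_n$ to $z_{n+1}$. Passage $n$ is *neutral* if kicks $n-1$ and $n$ use the same flat branch. By Lemma 3.2, a transported covector has well-defined values $\zeta_n$ and $h_n$ on passage $n$.

The next lemma is the central estimate. It allows small changes of the label, which will give a lower bound for angles.

**Lemma 4.1.** *Let $a_*$ be large and $\varepsilon$ small. Start at passage $n_0$ with a covector of label $0$, and transport it forward. At the beginning of each later non-neutral passage, allow $W$ to be changed by at most $10^{-5}|U|$. Then for all $n\ge n_0$,*

$$|\zeta_n|\le1100,\qquad h_{n+1}\ge h_n .$$

*If passage $n$ is not neutral, then $h_{n+1}\ge(1+r_n/2)\,h_n$.*

*Proof.* We may assume that the multipliers are within $0.1\%$ of their limiting values, and that $\kappa$ and $r/N$ are within $0.1\%$ of $1$. Lemma 3.3 deals with steep kicks. We prove by induction that at every flat kick

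$$g_n\ge1\quad\text{or}\quad g_n\le-12 .$$

By (9), this implies

$$\hat\chi_n\in[-0.09,\,1],\qquad \hat\chi_n=1/g_n+O(1/a),$$

and hence $|\zeta_{n+1}|\le1100$. If kicks $n-1$ and $n$ are both flat, with $n>n_0$, then

$$\chi_n=\frac{\lambda_n}{\lambda_{n-1}}\,\hat\chi_{n-1}+e_n,\qquad |e_n|\le0.011,$$

and $e_n=0$ if passage $n$ is neutral.

Call $n>n_0$ a *rise* if kicks $n-1$ and $n$ are flat and $\lambda_n>\lambda_{n-1}$. At a rise, either $\lambda_{n-1}<1$ or $\lambda_n>1$. In the first case $y\le\lambda_{n-1}$ at the start of passage $n$. In the second case $x\le1/\lambda_n$ at its end. Either way $r_n\ge0.89$, and so

$$\varrho_{n-1}\le1.13,\qquad \varrho_n\ge0.88\qquad\text{at a rise}. \tag{10}$$

There are only four multipliers, so there are at most three consecutive rises. Suppose that kick $n$ is flat.

*Case 0: $n$ is not a rise.* If $n>n_0$ and passage $n$ is neutral, then $\chi_n=\hat\chi_{n-1}\in[-0.09,1]$. Otherwise $n=n_0$, or kick $n-1$ is steep, or $\lambda_n/\lambda_{n-1}\le1/99$. In each of these cases $|\chi_n|\le0.03$, so $g_n\ge1+0.97\varrho_n\ge1+r_n/2$. In all cases,

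$$1\le g_n\le1+1.09\,\varrho_n .$$

*Case 1: $n$ is a first rise,* meaning that $n-1$ is not a rise. Case 0 and (10) give $1\le g_{n-1}\le2.24$. Hence $\hat\chi_{n-1}\ge0.44$ and $\chi_n\ge43$. Therefore

$$g_n\le-35,\qquad -0.03\le\hat\chi_n\le O(1/a).$$

*Case 2: $n$ is a second consecutive rise.* Case 1 gives $\chi_n\le0.02$, so $g_n\ge1.8$.

*Case 3: $n$ is a third consecutive rise.* Then kicks $n-3,\dots,n$ use all four multipliers in increasing order, and the successive ratios lie between $99$ and $101$. Case 1 at time $n-2$ gives $\chi_{n-1}\ge-3.1$. By (10) and Case 2, we have $1\le g_{n-1}\le5.7$. Hence $\hat\chi_{n-1}\ge0.17$ and $\chi_n\ge16$, so that $g_n\le-12$.

This completes the induction and gives the stated growth. ∎

From now on $A\in\mathcal U$ is fixed. By Lemma 3.1(3) we can choose $r_*\in(0,1/2)$ so that two consecutive passages never both have $r\le r_*$. Call a passage *good* if it is not neutral and has $r>r_*$.

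**Lemma 4.2.** *Every itinerary has infinitely many good passages in each direction of time.*

*Proof.* By symmetry it suffices to look forward. Suppose first that all kicks from some time on use the flat branch in $Q$. Let $x_n>0$ be the value of $x$ at the end of passage $n$. Then $r_{n+1}-r_n=x_n\,r(d_Q)$ with $r(d_Q)\ne0$, so $x_n\to0$.

For large $n$, passage $n+1$ is therefore too short to go round the four quadrants. As it starts and ends in $Q$, it stays in $Q$. It starts with $y=\lambda_Qx_n$, so it ends with $x_{n+1}=(\alpha_Q/\beta_Q)\lambda_Qx_n=x_n$. This is a contradiction, so there are infinitely many non-neutral passages.

Now let passage $n$ be non-neutral with $r_n\le r_*$. Then $r_{n+1}>r_*$, so passage $n+1$ is good unless it is neutral. If it is neutral, kick $n$ is flat. Its multiplier is less than $1$, because $r_n<1/2$. The next non-neutral passage follows a kick with the same multiplier. It therefore has $r\ge0.89$ and is good. ∎

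Let $Z\subset S$ be the closure of the set of regular points whose passage $0$ is good. It is a finite union of convex polygons, each contained in a quadrant. If passage $n$ of any itinerary of $z$ is good, then $z_n\in Z$.

**Proposition 4.3.** *There are constants $C$ and $\theta>1$ with the following property. Along every itinerary there are vectors $v^u$ and $v^s$, transported from face to face by the derivative of the flow, such that:*

1. *$|v^u(z_n)|$ tends to $\infty$ as $n\to+\infty$ and to $0$ as $n\to-\infty$. The opposite holds for $v^s$.*
2. *Let passage $n$ be good. Let $w$ be a face crossing no later than $z_n$, with $k$ good passages in between. Then $|v^u(w)|\le C\theta^{-k}|v^u(z_n)|$. The same holds for $v^s$ when $w$ is no earlier than $z_n$.*
3. *If passage $n$ is good, the lines spanned by $v^u(z_n)$ and $v^s(z_n)$ make an angle of at least $1/C$.*

*Proof.* Start with label $0$ at passage $-k$, transport forward without changes, and normalise the covector at $z_0$. Let $\varphi^u$ be a limit point as $k\to\infty$. The conclusions of Lemma 4.1 are closed conditions, so $\varphi^u$ satisfies them for all $n\in\mathbb Z$. They also hold in the future after an allowed change at any one non-neutral passage.

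Define $v^u$ by $\omega(v^u,\cdot)=\varphi^u$. The transitions preserve $\omega$, so $v^u$ is transported by their derivatives, and $|v^u|\asymp|\varphi^u|$.

By (8) and Lemma 3.1, we have $|v^u(z_{n+1})|\asymp h_n$. By Lemma 3.2, we have $|v^u|\le Ch_n$ at all faces crossed in passage $n$ and kick $n$. A good passage crosses boundedly many faces, so on it $|v^u|\asymp h_n$ throughout. Lemmas 4.1 and 4.2 now give 1 and 2 for $v^u$, with $\theta=1+r_*/2$. Reversing time gives $\varphi^s$ and $v^s$.

On a good passage, the label of $\varphi^s$ cannot be within $10^{-5}$ of the label of $\varphi^u$. Otherwise Lemma 4.1 and (8) would keep $|\varphi^s|$ away from zero in the future, contradicting 1. Since $|\zeta^u|\le1100$, and since the coordinates (7) are uniformly non-degenerate for $r>r_*$, statement 3 follows. ∎

In particular, along every itinerary, *the length of every non-zero tangent vector tends to infinity in at least one direction of time.*

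## 5. Stable and unstable segments

Let $\mu$ be normalised area on $S$. For a regular point $z$ with itinerary $(P_n)$, put

$$W^s(z)=\bigcap_{n\ge0}R^{-n}P_n,\qquad W^u(z)=\bigcap_{n<0}R^{-n}P_n .$$

These sets are convex. By Proposition 4.3 they are segments, possibly reduced to a point, in the directions $v^s$ and $v^u$. Two stable segments are equal or disjoint, and likewise for unstable segments.

Since $W^s(z)\cap W^u(z)=\{z\}$, the partition $\mathcal P$ is a generator. It has finite entropy. Indeed, the points that cross more than $k$ faces before returning have measure $O(k^{-2})$, and boundedly many elements of $\mathcal P$ cross exactly $k$ faces.

For a point $w$ of a face, let $\operatorname{dist}(w)$ be its distance to the boundary of that face. Let $Z_\delta$ be the set of regular $z\in Z$ such that

$$\begin{aligned} \delta\,|v^u(w)|&\le\operatorname{dist}(w)\,|v^u(z)| &&\text{at all face crossings } w \text{ no later than } z,\\ \delta\,|v^s(w)|&\le\operatorname{dist}(w)\,|v^s(z)| &&\text{at all face crossings } w \text{ no earlier than } z. \end{aligned} \tag{11}$$

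Cells are convex. So for $z\in Z_\delta$, both $W^u(z)$ and $W^s(z)$ contain open segments of radius $\delta$ centred at $z$.

**Lemma 5.1.** *We have $\mu(Z\setminus Z_\delta)\le C\delta$.*

*Proof.* We treat the first condition in (11); the second is symmetric. Up to a null set, passage $0$ is good for all $z\in Z$. For an integer $l$, let $B_l$ be the set of such $z$ for which the condition fails at some $w$ with

$$2^l\le|v^u(z)|/|v^u(w)|<2^{l+1}.$$

By Proposition 4.3(2), the set $B_l$ is empty for $l<-C$.

Send $z\in B_l$ to the most recent such $w$. This map is area preserving on each of countably many pieces. Its image lies in $\{\operatorname{dist}<\delta2^{-l}\}$, which has area at most $C\delta2^{-l}$.

The map is also at most $C$-to-one. Indeed, by Proposition 4.3(2), $|v^u|$ grows geometrically along the good passages that follow a given $w$. So only boundedly many of them give a ratio in $[2^l,2^{l+1})$.

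Thus $\mu(B_l)\le C\delta2^{-l}$, and we sum over $l$. ∎

**Lemma 5.2 (Product structure).** *For each $\psi>0$ there is an $L$ with the following property. Let $B$ be a Borel set of regular points in one quadrant, of diameter at most $\delta/L$. Suppose that at each point of $B$ both segments have radius at least $\delta$ and meet at an angle of at least $\psi$.*

*Then $W^u(z)$ meets $W^s(\tilde z)$ for all $z,\tilde z\in B$. The set $\hat B\supset B$ of these intersection points is the bi-Lipschitz image of a product $I^u\times I^s\subset\mathbb R^2$. The first coordinate specifies the unstable segment and the second specifies the stable segment.*

*Proof.* Two disjoint segments of radius $\delta$, with centres at distance $d\le\delta/L$, have directions that differ by at most $Cd/\delta$. Choose affine coordinates $(s_1,s_2)$ whose axes are the two segments through one point of $B$.

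The unstable segments then lie on lines $s_2=\sigma+k(\sigma)s_1$, for $\sigma$ in some set $I^u$. Disjointness gives

$$|\sigma|\le C\delta/L,\qquad |k(\sigma)|\le C/L,\qquad |k(\sigma)-k(\tilde\sigma)|\le C|\sigma-\tilde\sigma|/\delta ,$$

where $C$ depends only on $\psi$. The stable segments have the same description with $s_1$ and $s_2$ exchanged.

For large $L$, each pair of lines meets within distance $C\delta/L$ of the origin, hence inside both segments. The point of intersection is a bi-Lipschitz function of the two parameters. ∎

We call $\hat B$ a *product set*. Almost every orbit meets some $Z_\delta$, so almost every point has two segments of positive radius. Hence countably many product sets cover almost all of $S$.

Call a measurable set $\Omega\subset S$ *saturated* if, up to null sets, it is both a union of stable segments and a union of unstable segments.

**Proposition 5.3.** *In the interior of each polygon of $Z$, the perimeter of a saturated set is bounded by a constant that does not depend on the set.*

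*Proof.* Let $f$ be the indicator function of a saturated set. On a product set, $f$ agrees almost everywhere with a function of the first coordinate, and also with a function of the second. So it is almost everywhere constant there.

By Proposition 4.3(3) and Lemma 5.2, $f$ is therefore almost everywhere constant on the intersection of $Z_\delta$ with any disc of diameter $\delta/L$ and any polygon $P$ of $Z$. Given a small vector $e$, take $\delta=3L|e|$ and use a countable dense family of such discs. It follows that $f(z+e)=f(z)$ for almost every $z$ such that $z$ and $z+e$ both lie in $P\cap Z_\delta$. Lemma 5.1 now gives

$$\int_{P\cap(P-e)}|f(z+e)-f(z)|\,dz\le C|e| .$$

This bounds the total variation of $f$ in the interior of $P$. ∎

## 6. The proof of the Main Theorem

Part 1 was proved in Section 2.

### 6.1 The K-property

We use the theorem of Rokhlin and Sinai [RS]. For a generator of finite entropy, the tail $\sigma$-algebras of the past and of the future both equal the Pinsker algebra $\Pi$, modulo null sets. Applied to $\mathcal P$, it shows that every set in $\Pi$ is saturated.

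We also use three facts about planar sets; see [AFP] and [Fe, 4.5.11]. The *essential boundary* $\partial^e\Omega$ is the set of points at which $\Omega$ has neither density $0$ nor density $1$.

- Subsets of a polygon with uniformly bounded perimeter form a precompact family in $L^1$.
- The essential boundary of a set of finite perimeter is rectifiable, and its length $\mathcal H^1$ equals the perimeter.
- If $\partial^e\Omega$ has zero length in a connected open set, then $\Omega$ is null or conull in that set.

**Proposition 6.1.** *The algebra $\Pi$ is trivial.*

*Proof.* By Proposition 5.3, the sets $\Omega\cap Z$ with $\Omega\in\Pi$ form a precompact family in $L^1$. A non-atomic measure algebra contains an infinite separated family, so the trace of $\Pi$ on $Z$ has an atom. The essentially smallest element $\Omega$ of $\Pi$ containing this atom is an atom of $\Pi$. It has positive measure, so it has only finitely many distinct images $R^k\Omega$. Put

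$$E=S^\circ\cap\bigcup_k\partial^e(R^k\Omega).$$

Near each point of $S^\circ$ the map $R$ is a bi-Lipschitz homeomorphism. It therefore maps essential boundaries to essential boundaries, and $R(E)=E$. By Proposition 5.3, the set $E\cap Z$ is rectifiable and has finite length. Here we use that the sides of the polygons of $Z$ have finite total length.

For $\mathcal H^1$-almost every $z\in E\cap Z$, let $e(z)$ be a unit tangent vector to $E$, and let $J_k(z)$ be the tangential Jacobian of $R^k$ along $E$. The map $R^k$ is continuous, and it is affine on each of countably many closed polygons. So for almost every $z$ we have $J_k(z)=|Le(z)|$, where $L$ is the linear part on *any* of these polygons that contains $z$. We may therefore compute all the $J_k(z)$ along one itinerary of $z$. By Proposition 4.3, either $J_k(z)\to\infty$ as $k\to+\infty$, or $J_k(z)\to\infty$ as $k\to-\infty$.

By Lemma 4.2, the first return map $F$ of $R$ to $E\cap Z$ is a bijection. The area formula gives, for every $n\in\mathbb Z$,

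$$\int_{E\cap Z}J(F^n)\,d\mathcal H^1=\mathcal H^1(E\cap Z)<\infty .$$

Applying Fatou's lemma as $n\to+\infty$ and as $n\to-\infty$ gives $\mathcal H^1(E\cap Z)=0$.

Every orbit in $S^\circ$ meets $Z$, so $\mathcal H^1(E)=0$. The set $S^\circ$ differs from the interior of $S$ by a countable set. Hence $\partial^e\Omega$ has zero length in the interior of $S$, and the atom $\Omega$ has full measure. ∎

Thus $R$ is a K-automorphism, and both $R$ and the flow are ergodic.

The functions $\log\|DR^{\pm1}\|$ are integrable, since they grow at most logarithmically at the singular points $0$ and $K(0)$. By Proposition 4.3(2) and the ergodic theorem, the positive Lyapunov exponent of $R$ is at least $\mu(Z)\log\theta>0$.

### 6.2 The Bernoulli property

Let $\mu^-$ and $\mu^+$ be the distributions of the past $(P_n)_{n<0}$ and the future $(P_n)_{n\ge0}$. On a product set of positive measure, $\mu$ is equivalent to the product of its own two marginals, by Lemma 5.2. These marginals are dominated by $\mu^-$ and $\mu^+$. Since countably many product sets cover almost all of $S$, the measure $\mu$ has a density $\Psi$ with respect to $\mu^-\otimes\mu^+$.

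The joint distribution of the past and of $(P_n)_{n\ge k}$ has a density with respect to the product of its marginals. This density is the conditional expectation of $\Psi$ given these coordinates, taken under $\mu^-\otimes\mu^+$. The tail of the future is trivial. So by the reverse martingale theorem these densities converge in $L^1$, as $k\to\infty$, to the conditional expectation of $\Psi$ given the past. That expectation equals $1$.

Hence every finite partition coarser than $\mathcal P$ is weak Bernoulli. Such a partition generates a Bernoulli factor [FO], and an increasing limit of Bernoulli factors is Bernoulli [Or]. This proves part 2.

### 6.3 Mixing of the flow

Take $(\bar p,\bar q)$ as origin, and consider the one-form $\vartheta_w=\omega(\cdot,w)$. It equals $1$ on the vector field (1) along $\mathcal E$, and $d\vartheta=-2\omega$. If $t_k$ is the time of the $k$-th return to $S$, a computation in each cell gives

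$$(R^k)^*\vartheta=\vartheta+dt_k .$$

Let $z$ and $\tilde z$ lie on one stable segment, and let $\sigma$ be the integral of $\vartheta$ along the segment from $z$ to $\tilde z$. Then $t_k(z)-t_k(\tilde z)\to\sigma$ as $k\to\infty$. The flow is continuous and the return times are bounded, so $z$ and $\phi_{-\sigma}(\tilde z)$ are forward asymptotic. The same formula gives backward asymptotic points on an unstable segment.

We use the following theorem of Coudène [Co]. Let $\phi_1$ be an invertible transformation of a metric space that preserves a finite Borel measure $m$. Let $f$ be a weak limit point of $f_0\circ\phi_1^n$, where $f_0\in L^2(m)$. Then, on a set of full measure, $f$ takes equal values at forward asymptotic points and at backward asymptotic points.

Apply this to the time-one map of the flow, and put $f_z(t)=f(\phi_tz)$. For $z$ and $\tilde z$ in a conull subset of $S$ that lie on a common segment, we obtain $f_{\tilde z}(t-\sigma)=f_z(t)$ for almost every $t$.

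Now take a product set of positive measure. By Fubini's theorem, almost every point $z$ in it is a corner of arbitrarily small non-degenerate quadrilaterals, made of stable and unstable segments, whose corners all lie in this conull set. Going round such a quadrilateral shows that $f_z$ has the period $\oint\vartheta$. By Stokes' theorem this period is non-zero and arbitrarily small. So $f_z$ is almost everywhere constant.

By ergodicity of $R$, the function $f_z$ is constant for almost every $z\in S$, and the constant does not depend on $z$. So every weak limit point $f$ is constant. Hence $\phi_1$ is mixing, and therefore so is the flow. The remaining statements of part 3 follow from ergodicity, since $m$ has full support and is equivalent to volume.

### 6.4 Periodic orbits

Let $O$ be an open subset of $Z$. Choose $\delta$ with $\mu(O\cap Z_\delta)>0$. Choose a subset $B\subset O\cap Z_\delta$ of positive measure, in one quadrant, with diameter $\rho\ll\delta$.

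By recurrence there is a $z\in B$ such that $\tilde z=R^nz\in B$ for arbitrarily large $n$. Let $\Phi$ be the affine branch of $R^n$ at $z$, and $L$ its linear part. We look for a fixed point $z+e^s+L^{-1}e^u$ of $\Phi$, with $e^s$ parallel to $v^s(z)$ and $e^u$ parallel to $v^u(\tilde z)$. The equation is

$$e^u-e^s+(Le^s-L^{-1}e^u)=z-\tilde z .$$

The two directions are uniformly transverse, by the proof of Lemma 5.2. The term in brackets is an arbitrarily small perturbation when $n$ is large. So there is a solution with $|e^s|,|e^u|\le C\rho<\delta/2$.

Apply (11) to $e^s$ at $z$ and to $e^u$ at $\tilde z$. At each intermediate crossing $w$, the displaced point differs from $w$ by less than $\operatorname{dist}(w)$. It therefore follows the same faces and is a periodic point of $R$. By Proposition 4.3 it is a saddle.

Since $\rho$ is arbitrary, periodic saddles are dense in $Z$. The iterates of the interior of $Z$ are dense in $S$, so part 4 follows. ∎

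## 7. Application to zero-sum games

*Proof of the Second Main Theorem.* Let $(p(t),q(t))$ be an orbit of fictitious play. Best responses are constant along rays from the equilibrium. Hence

$$(\bar p,\bar q)+t\,\big(p(t)-\bar p,\ q(t)-\bar q\big)$$

solves (1), with the same time parameter and the same actions.

Scaling from the equilibrium conjugates the flow on each positive level of $H$ to the flow on $\mathcal E$, up to a constant change of speed. Lebesgue measure disintegrates into scaled copies of $m$. So by ergodicity, for almost every initial condition the pair $(i,j)$ is played with frequency $m(C_{ij})$.

It remains to compute $m(C_{ij})$. Let $v$ be the value of the game. The set $\{q:\max_i(Aq)_i\le v+1\}$ is a triangle, in which $\bar q$ has barycentric coordinates $(\bar p_0,\bar p_1,\bar p_2)$. The part of this triangle where row $i$ is a best response is spanned by $\bar q$ and the $i$-th side. It therefore has relative area $\bar p_i$. In the same way, column $j$ occupies the fraction $\bar q_j$ of the corresponding triangle in the $p$-plane.

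The volume of the cone over $C_{ij}$ is proportional to the product of these two areas. Hence $m(C_{ij})=\bar p_i\bar q_j$. ∎

## 8. Conclusion

Elliptic islands occur on an open set of $3\times3$ zero-sum games [vS]. We have shown that ergodicity on the whole energy sphere occurs on another open set. The proof uses one large entry and four well separated multipliers, and it does not describe the transition between these two kinds of behaviour.

**Question 8.1.** Which of the 23 combinatorial types of games listed in [OS] contain an open set of ergodic games?

**Question 8.2.** For $n\ge4$, is there an open set of $n\times n$ zero-sum games with a completely mixed equilibrium and an ergodic Hamiltonian flow?
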